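\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{rem}{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Sharp conditions for the existence of moments\\ of L\'evy-type processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We characterize the existence of generalized moments of L\'evy-type processes with bounded coefficients. For a large class of submultiplicative functions $f$, the $f$-moment of the increments is bounded in the starting point if, and only if, the $f$-moment of the jump kernel belongs to the Dynkin class. We determine exactly for which $f$ this criterion holds, and we find the optimal threshold for exponential moments. For unbounded coefficients we prove estimates of fractional moments under an optimal growth condition. Applications include stable-like processes and SDEs.
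\end{abstract}

\section{Introduction}

Let $f$ be a locally bounded submultiplicative function. A L\'evy process has a finite $f$-moment exactly if $f$ is integrable at infinity with respect to the L\'evy measure \cite[Theorem 25.3]{sato}. For a L\'evy-type process $(X_t)_{t\ge0}$ with symbol $q$ and jump kernel $N$, K\"uhn \cite{K} obtained two sufficient conditions:
\begin{enumerate}
\item If the coefficients are bounded and the function
\begin{equation}\label{nf}
n_f(x):=\int_{|y|>1}f(y)\,N(x,dy)\in[0,\infty]
\end{equation}
is bounded, then $\sup_x\E^xf(X_t-x)<\infty$, cf.\ \cite[Theorem 4.1]{K}.
\item If $|q(y,\xi)|\le C(1+|y|^\gamma)|\xi|^\beta$ for small $\xi$ and some $\gamma<\beta$, then the fractional moments of order $\kappa<\beta$ are finite and obey small-time estimates, cf.\ \cite[Theorem 5.3]{K}.
\end{enumerate}
To our knowledge, only partial converses of (i) are available. Berger, K\"uhn and Schilling \cite[Remark 5]{BKS} point out that one gets an equivalence under the additional hypothesis $\sup n_f\le C\inf n_f$. K\"uhn and Schilling \cite[Proposition 4.10]{KS} deduce integrability of $N(x,\cdot)$ from a moment bound of order $t$ as $t\to0$.

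This paper replaces both hypotheses by sharp ones. Concerning (i), we prove that
\begin{equation}\label{iff}
\sup_x\E^xf(X_t-x)<\infty\iff\sup_x\E^x\int_0^1n_f(X_s)\,ds<\infty
\end{equation}
holds for all L\'evy-type processes with bounded coefficients if, and only if, an explicit index $\vartheta(f)$ vanishes. This is the case for logarithms, for powers and for $\exp(|x|^\beta)$, $\beta<1$. It is not the case for $e^{|x|}$, where a smallness condition with optimal constant takes over. For several classes of processes, \eqref{iff} becomes an integral test for the triplet, which allows $n_f$ to be infinite at some points. Concerning (ii), we show that $|y|^\gamma$ can be replaced by $|y|^\beta\log|y|$, and that the logarithm cannot be replaced by any increasing function which is not $O(\log|y|)$.

Section~\ref{s-def} collects notation and known tools. The main theorem is proved in Section~\ref{s-main}, the integral tests in Section~\ref{s-test}, and the estimates of fractional moments in Section~\ref{s-frac}. Each of the last three sections starts with the earlier results and ideas on which it builds.

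\section{Basic definitions and notation}\label{s-def}

We write $B(x,r)$ and $B[x,r]$ for open and closed balls, and $C_\infty(\R^d)$ for the continuous functions vanishing at infinity. Constants called $C$ may change from line to line.

By a \emph{L\'evy-type process} we mean a Feller process $(X_t)_{t\ge0}$ in $\R^d$, with c\`adl\`ag paths and infinite lifetime, whose generator $A$ has $C_c^\infty(\R^d)$ in its domain. For $u\in C_c^\infty(\R^d)$ we then have, cf.\ \cite[Theorem 2.21]{BSW},
\begin{align*}
Au(x)&=b(x)\cdot\nabla u(x)+\tfrac12\operatorname{tr}(Q(x)\nabla^2u(x))\\
&\quad+\int\big(u(x+y)-u(x)-\nabla u(x)\cdot y\,\I_{\{|y|\le1\}}\big)\,N(x,dy)
=-\int e^{ix\cdot\xi}q(x,\xi)\hat u(\xi)\,d\xi .
\end{align*}
Here $\hat u(\xi)=(2\pi)^{-d}\int e^{-ix\cdot\xi}u(x)\,dx$, and the \emph{symbol} $q(x,\cdot)$ is the characteristic exponent with L\'evy triplet $(b(x),Q(x),N(x,\cdot))$. Put $q^*(x,\rho):=\sup_{|\xi|\le\rho}|q(x,\xi)|$. This function is locally bounded in $x$, and
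\begin{equation}\label{doubling}
|q(x,\rho\xi)|\le2(1+|\xi|^2)\,q^*(x,\rho).
\end{equation}
The process has \emph{bounded coefficients} if $q^*(\cdot,1)$ is bounded or, equivalently, if $|b|+|Q|+\int(1\wedge|y|^2)\,N(\cdot,dy)$ is bounded. For these facts see \cite[Chapter 2]{BSW}. By \eqref{doubling}, every $\chi\in C_c^\infty(\R^d)$ satisfies
\begin{equation}\label{cutoff}
\big|A[\chi((\cdot-x)/r)](y)\big|\le C_\chi\,q^*(y,1/r),\qquad x,y\in\R^d,\ r>0 .
\end{equation}
Set $\tau_r:=\inf\{t\ge0;\,|X_t-X_0|>r\}$. The following statements are known.

\begin{lem}\label{known}
Let $(X_t)_{t\ge0}$ be a L\'evy-type process and $\sigma$ a stopping time with $\E^x\sigma<\infty$. Then, with a constant $C$ depending only on $d$,
\begin{equation}\label{max}
\P^x(\tau_r\le\sigma)\le C\,\E^x\int_0^{\sigma\wedge\tau_r}q^*(X_s,1/r)\,ds .
\end{equation}
Moreover, $(X_t)_{t\ge0}$ is a semimartingale with differential characteristics $(b,Q,N)(X_s)$. In particular, for measurable $g\ge0$ with $g(0)=0$,
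\begin{equation}\label{system}
\E^x\sum_{s\le\sigma}g(\Delta X_s)=\E^x\int_0^\sigma\!\!\int g(y)\,N(X_s,dy)\,ds .
\end{equation}
\end{lem}

The second part is \cite[Theorem 2.44]{BSW}. The maximal inequality \eqref{max} goes back to Schilling \cite{S}, see \cite[Lemma 3.2]{K} for stopping times. It follows from Dynkin's formula and \eqref{cutoff} with $\chi(0)=1$ and $0\le\chi\le\I_{B(0,1)}$.

A \emph{weight} is a measurable, locally bounded function $f:\R^d\to[1,\infty)$ such that $f(x+y)\le cf(x)f(y)$ for some $c\ge1$. The letter $c$ is reserved for this constant. Requiring $f\ge1$ is no restriction for the existence of moments, since we may pass to $f\vee1$. We set
\[
\omega(r):=\sup_{z\in\R^d}\sup_{|y|\le r}\frac{f(z+y)}{f(z)}<\infty,\qquad\omega_0:=\lim_{r\downarrow0}\omega(r).
\]
If $\log f$ is uniformly continuous, then $\omega_0=1$.

\section{Existence of moments - necessary and sufficient conditions}\label{s-main}

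As in \cite[Theorem 4.1]{K}, we treat two situations at once: either $K\subseteq\R^d$ is compact, or $K=\R^d$ and the coefficients are bounded. Let
\[
\zeta:=\inf\{t\ge0;\,X_t\notin K\},\qquad Y_t:=X_{t\wedge\zeta}.
\]
The stopped process $(Y_t)_{t\ge0}$ is again strong Markov. For a weight $f$ we study the properties
\begin{gather}
\exists t>0:\quad\sup_x\E^xf(Y_t-x)<\infty,\tag{M}\label{M}\\
\exists C>0\ \forall t\ge0:\quad S(t):=\sup_x\E^x\Big(\sup_{s\le t}f(Y_s-x)\Big)\le Ce^{Ct}.\tag{M$^*$}\label{Ms}
\end{gather}
Clearly \eqref{Ms} implies \eqref{M}. The Markov property gives $S(s+t)\le cS(s)S(t)$, so \eqref{Ms} holds as soon as $S(t)<\infty$ for one $t>0$.

By \cite[Theorem 4.1]{K}, \eqref{M} holds if $n_f$ is bounded on $K$; the smoothness of $f$ assumed there can be removed by \cite[Lemma 2]{BKS}. We measure $n_f$ along the paths instead:
\[
D(t):=\sup_x\E^x\int_0^{t\wedge\zeta}n_f(X_s)\,ds,\qquad\delta:=\lim_{t\downarrow0}D(t)\in[0,\infty].
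\]
Since $D$ is increasing and subadditive, $\delta<\infty$ holds if, and only if, $D(t)<\infty$ for one, hence all, $t>0$. In potential theory one says that $n_f$ is in the \emph{Dynkin class} if $\delta<\infty$ and in the \emph{Kato class} if $\delta=0$, cf.\ \cite{GS,KK}.

With the convention $\sup\emptyset=0$, define
\[
\theta_{n,R}:=\sup\left\{\frac{f(y_1+\dots+y_n)}{f(y_1)\cdots f(y_n)};\ \min_if(y_i)\ge R\right\},\qquad\theta_n:=\lim_{R\to\infty}\theta_{n,R}.
\]
As $\theta_1\le1$ and $\theta_{k+n}\le c\theta_k\theta_n$, Fekete's lemma shows that
\[
\vartheta=\vartheta(f):=\lim_{n\to\infty}\theta_n^{1/n}=\inf_{n\ge1}(c\theta_n)^{1/n}\in[0,c]
\]
exists. We can now state our main result.

\begin{thm}\label{main}
Let $f$ be a weight, and let $(X_t)_{t\ge0}$ and $K$ be as above.
\begin{enumerate}
\item If \eqref{M} holds, then $\delta<\infty$.
\item If $\delta<\infty$ and $\omega_0\vartheta\delta<1$, then \eqref{Ms} holds.
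\item Suppose that $\vartheta>0$ and $\delta_0\in[1/\vartheta,\infty)$. For $K=\R^d$ there are two L\'evy-type processes with bounded coefficients and $\delta=\delta_0$, one violating \eqref{M} and one satisfying \eqref{Ms}.
\end{enumerate}
In particular, $\delta=0$ is sufficient for every weight, and the equivalence
\[
\eqref{M}\iff\eqref{Ms}\iff D(1)<\infty
\]
holds for all $(X_t)_{t\ge0}$ and $K$ if, and only if, $\vartheta(f)=0$.
\end{thm}

The proof of (i) uses an argument of Ottaviani type, as do \cite[Theorem 3.1]{K} and \cite[Theorem 3]{BKS}. Summing a geometric series in (ii) is the idea of Khas'minskii's lemma \cite{Kh}. The fact that no smallness is needed for subexponential weights has an analogue in the spectral theory of weighted matrix algebras \cite{GL,Sun}.

We need one auxiliary result. For $r\in(0,1/2]$ let $T_0:=0$ and
\[
T_{k+1}:=\inf\{t\ge T_k;\,|Y_t-Y_{T_k}|>r\}.
\]
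Then $T_k\to\infty$, because the paths are c\`adl\`ag. Put
\begin{gather*}
p_r(t):=\sup_x\P^x(T_1\le t),\qquad D_r(t):=\sup_x\E^x\int_0^{t\wedge\zeta\wedge T_1}n_f(X_s)\,ds,\\
a_k(t):=\sup_x\E^x\big(f(Y_{T_k}-x)\I_{\{T_k\le t\}}\big).
\end{gather*}

\begin{lem}\label{local}
We have $p_r(t)\le Ct\sup_{y\in K}q^*(y,1/r)$. If $p_r(t)<1$, then
\begin{gather}
D_r(t)\le D(t)\le\frac{D_r(t)}{1-p_r(t)},\label{loc1}\\
\omega(r)^{-1}D_r(t)\le a_1(t)\le\omega(r)D_r(t)+f(0)\omega(2)p_r(t).\label{loc2}
\end{gather}
\end{lem}

\begin{proof}
Since $\{T_1\le t\}\subseteq\{\tau_r\le t\wedge\zeta\}$, the first claim follows from \eqref{max}. Split the integral defining $D(t)$ at the times $T_k$. By the strong Markov property, the piece between $T_k$ and $T_{k+1}$ has expectation at most $\P^x(T_k\le t)D_r(t)\le p_r(t)^kD_r(t)$. This gives \eqref{loc1}.

Strictly before $T_1$, all jumps of $Y$ have size at most $2r\le1$. Hence, by \eqref{system},
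\[
\E^x\int_0^{t\wedge\zeta\wedge T_1}n_f(X_s)\,ds=\E^x\big(f(\Delta Y_{T_1})\I_{\{T_1\le t,\,|\Delta Y_{T_1}|>1\}}\big).
\]
As $|Y_{T_1-}-x|\le r$, the ratio of $f(\Delta Y_{T_1})$ and $f(Y_{T_1}-x)$ lies between $\omega(r)^{-1}$ and $\omega(r)$. If $|\Delta Y_{T_1}|\le1$, then $f(Y_{T_1}-x)\le f(0)\omega(2)$. This proves \eqref{loc2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) Let $M:=\sup_x\E^xf(Y_{t_0}-x)<\infty$. Take $r=1/2$ and choose $k\in\mathbb N$ such that $t:=t_0/k$ satisfies $p_r(t)\le1/2$. By the Markov property,
\[
\P^y\Big(\sup_{s\le t_0}|Y_s-y|\le k\Big)\ge2^{-k}\qquad\text{for all }y.
\]
If $T_1\le t$ and $\sup_{s\le t_0}|Y_{T_1+s}-Y_{T_1}|\le k$, then $f(Y_{T_1}-x)\le\omega(k)f(Y_{t_0}-x)$. The strong Markov property at $T_1$ therefore gives $a_1(t)\le2^k\omega(k)M$. By Lemma~\ref{local}, $D(t)<\infty$.

\medskip
(ii) Choose $r\le1/2$ and $m>0$ such that $\omega(r)\delta<m$ and $\vartheta m<1$. Next choose $n$, and then $R$, such that $c\theta_{n,R}m^n<1$. By Lemma~\ref{local}, $a_1(t)\le m$ for all small $t$.

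Let $Z_i:=Y_{T_i}-Y_{T_{i-1}}$. Either all $f(Z_i)$ are at least $R$, or one of them is less than $R$. Thus, on $\{T_n<\infty\}$,
\[
f(Z_1+\dots+Z_n)\le\theta_{n,R}\prod_{i=1}^nf(Z_i)+c^{n-1}R\sum_{j=1}^n\prod_{i\ne j}f(Z_i).
\]
The event $\{T_n\le t\}$ is contained in $E_1\cap\dots\cap E_n$, where $E_i:=\{T_{i-1}<\infty,\ T_i-T_{i-1}\le t\}$. Given the past up to $T_{i-1}$, the conditional expectations of $f(Z_i)\I_{E_i}$ and $\I_{E_i}$ are at most $m$ and $p_r(t)$, respectively. Successive conditioning yields
\[
a_n(t)\le\theta_{n,R}m^n+nc^{n-1}Rm^{n-1}p_r(t).
\]
Since $p_r(t)\to0$, we can fix $t>0$ with $a_1(t)\le m$ and $ca_n(t)<1$. Submultiplicativity and the strong Markov property give $a_{k+l}(t)\le ca_k(t)a_l(t)$. Taking $l=1$ shows that all $a_k(t)$ are finite, and taking $l=n$ shows that they are summable. Finally, $|Y_s-Y_{T_k}|\le r$ for $T_k\le s<T_{k+1}$, and so
\begin{equation}\label{sum}
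S(t)\le\omega(r)\sum_{k\ge0}a_k(t)<\infty .
\end{equation}

\medskip
(iii) \emph{Step 1: Choice of the jumps.} Fix $n\ge1$ and put $\delta_n:=\delta_0(1+n^{-1/2})$. Since $\theta_n\ge\vartheta^n/c$, for every $R$ there are $y_{n,1},\dots,y_{n,n}$ with $f(y_{n,i})\ge R$ and
\begin{equation}\label{extremal}
f(s_{n,n})\ge\frac{\vartheta^n}{2c}\prod_{i=1}^nf(y_{n,i}),\qquad\text{where }s_{n,i}:=y_{n,1}+\dots+y_{n,i},\quad s_{n,0}:=0.
\end{equation}
If $|s_{n,j}-s_{n,i}|\le10$ for some $i<j$, then submultiplicativity gives
\[
f(s_{n,n})\le c^nf(0)\omega(10)R^{-1}\prod_{l=1}^nf(y_{n,l}),
\]
which contradicts \eqref{extremal} for large $R$. We take $R=R_n$ so large that the points $s_{n,i}$ have mutual distances greater than $10$, and that the numbers $\eps_{n,i}:=\delta_n/f(y_{n,i})$ satisfy $2\sum_i\eps_{n,i}\le1/n$. Then we choose $x_1,x_2,\dots$ successively such that all points $z_{n,i}:=x_n+s_{n,i}$, $n\ge1$, $0\le i\le n$, have mutual distances greater than $10$.

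\emph{Step 2: The process.} Let $e_1$ be the first unit vector. For $1\le i\le n$ put
\[
t_{n,i}:=\eps_{n,i}+2\sum_{l<i}\eps_{n,l},\qquad
\lambda_{n,i}(z):=\Big(1-\frac{|z-z_{n,i-1}-t_{n,i}e_1|}{\eps_{n,i}}\Big)^+,
\]
and consider
\[
Au(z):=\partial_1u(z)+\sum_{n,i}\lambda_{n,i}(z)\big(u(z+y_{n,i})-u(z)\big).
\]
The support of $\lambda_{n,i}$ lies in $B[z_{n,i-1},1]$, and its shift by $y_{n,i}$ lies in $B[z_{n,i},1]$. Hence the sum defines a bounded operator on $C_\infty(\R^d)$, and it satisfies the positive maximum principle. By \cite[Corollary 1.7.2]{EK}, $A$ generates a L\'evy-type process with bounded coefficients. It moves with velocity $e_1$ and jumps by $y_{n,i}$ at rate $\lambda_{n,i}$. The total jump rate is at most $1$, and $n_f=\sum_{n,i}f(y_{n,i})\lambda_{n,i}$.

\emph{Step 3: $\delta=\delta_0$.} Take $r=1/2$. Before $T_1$ the path is a segment which meets the support of at most one $\lambda_{n,i}$. The integral of $\lambda_{n,i}$ along any line is at most $\eps_{n,i}$, with equality for lines through the centre of its support. Therefore
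\[
D_r(t)\le\sup_{n,i}\min\{\delta_n,\,tf(y_{n,i})\},
\]
and \eqref{loc1} gives $\delta\le\delta_0$. Started at $x_n$, the process jumps by $y_{n,1}$ before time $1/n$ with probability $1-e^{-\eps_{n,1}}$ at least. By \eqref{system}, $D(t)\ge f(y_{n,1})(1-e^{-\eps_{n,1}})$ for $n\ge1/t$. The right-hand side tends to $\delta_0$, so $\delta=\delta_0$.

\emph{Step 4: \eqref{M} fails.} Fix $t>0$, let $n\ge1/t$ and start at $x_n$. After the jumps $y_{n,1},\dots,y_{n,i-1}$, the position at time $s$ is $z_{n,i-1}+se_1$. The process thus crosses the support of $\lambda_{n,i}$ during the interval $[t_{n,i}-\eps_{n,i},t_{n,i}+\eps_{n,i}]$, and these intervals are consecutive. The probability of making all $n$ jumps, and no further jump up to time $t$, is at least
\[
e^{-t}\prod_i(1-e^{-\eps_{n,i}})\ge e^{-t-1}\prod_i\eps_{n,i}.
\]
On this event $X_t-x_n=s_{n,n}+te_1$. By \eqref{extremal},
\[
\E^{x_n}f(X_t-x_n)\ge\frac{e^{-t-1}}{2c\,\omega(t)}(\vartheta\delta_n)^n\ge\frac{e^{-t-1}}{2c\,\omega(t)}(1+n^{-1/2})^n\xrightarrow{n\to\infty}\infty .
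\]

\emph{Step 5: The second process.} Keep only the terms with $i=1$ in $A$. Step 3 still gives $\delta=\delta_0$. Every jump now ends at distance greater than $8$ from the supports of the remaining rates, so at most one jump occurs up to time $1$. By \eqref{system}, $S(1)\le\omega(1)(f(0)+D(1))<\infty$.
\end{proof}

\begin{rem}
(i) Suppose that $q^*(\cdot,1)\le M_1$ and $n_f\le M_2$ on $K$. For $r=1/2$, Lemma~\ref{local} gives $ca_1(t)\le1/2$ at $t=\eps/(M_1+M_2)$, where $\eps=\eps(d,f)>0$. Then \eqref{sum} and iteration yield $S(t)\le C\exp(C(M_1+M_2)t)$ for all $t$. So the quantitative part of \cite[Theorem 4.1]{K} is recovered as well.

(ii) If $\vartheta>0$ and $\log f$ is uniformly continuous, then $\delta<1/\vartheta$ is the best possible sufficient condition in terms of $\delta$. For such weights we obtain no general equivalence, and Theorem~\ref{main}(iii) shows that there is none in terms of $\delta$ alone.
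\end{rem}

\begin{exa}\label{weights}
(i) If $f(x+y)\le C(f(x)+f(y))$, then $\theta_{2,R}\le2C/R$, and so $\vartheta=0$. This covers $\log(e+|x|)$ and $1\vee|x|^\kappa$ for all $\kappa>0$.

(ii) For $f(x)=e^{a|x|}$, $a>0$, we have $\vartheta=\omega_0=1$. The threshold is $\delta=1$.

(iii) Let $f(x)=e^{\rho(|x|)}$ with $\rho\ge0$ concave and non-decreasing, and let $a:=\lim_{r\to\infty}\rho(r)/r$. Then $\vartheta=0$ unless $f$ is comparable to $e^{a|x|}$.

Indeed, $\rho_0(r):=\rho(r)-ar$ is concave, non-decreasing and $o(r)$. By concavity,
\[
\log\frac{f(x+y)}{f(x)f(y)}\le\rho_0(2R)-2\rho_0(R)\qquad\text{for }|x|,|y|\ge R .
\]
If $\theta_2>0$, the right-hand side is bounded below by some constant $-M$, uniformly in $R$. Then $\rho_0(R)-M\le2^{-k}(\rho_0(2^kR)-M)\to0$ as $k\to\infty$, so $\rho_0$ is bounded.

In particular, \eqref{iff} holds for $\exp(|x|^\beta)$, $0<\beta<1$, and even for $e^{a|x|}(1+|x|)^\eps$, $\eps>0$.
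\end{exa}

\section{Existence of moments - integral tests}\label{s-test}

In this section $K=\R^d$. For L\'evy processes the moment criterion involves only the triplet, and we now derive criteria of this kind from Theorem~\ref{main}. The first one holds for all weights, including exponentials. Its proof is a smoothed version of the classical estimate of local times by Tanaka's formula.

\begin{thm}\label{dim1}
Let $(X_t)_{t\ge0}$ be a one-dimensional L\'evy-type process with bounded coefficients and $\inf_xQ(x)>0$, and let $f$ be a weight. Then
\begin{equation}\label{test1}
\sup_{x\in\R}\int_x^{x+1}\!\!\int_{|y|>1}f(y)\,N(z,dy)\,dz<\infty
\end{equation}
implies \eqref{Ms}. If, in addition, $\sup_x\int_{|y|\le1}|y|^\gamma\,N(x,dy)<\infty$ for some $\gamma<2$, then \eqref{M}, \eqref{Ms} and \eqref{test1} are equivalent.
\end{thm}

\begin{proof}
Fix $x\in\R$, $r\le1/2$ and a stopping time $\sigma\le\tau_r$ with finite mean. The occupation measure $G_\sigma(h):=\E^x\int_0^\sigma h(X_s)\,ds$ is carried by $B[x,r]$. For a probability density $h\in C_c^\infty(\R)$ let
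\[
u(z):=\int(|z-w|-|x-w|)h(w)\,dw .
\]
Then $u''=2h$, $|u'|\le1$ and $u(x)=0$. Put $v:=u\varphi$ with a smooth $\varphi$ such that $\I_{B[x,2]}\le\varphi\le\I_{B[x,3]}$. Note that $|v(z)|\le|z-x|\wedge3$. Below, constants do not depend on $x,r,\sigma,h$. For $|z-x|\le1$,
\[
|Av(z)-Q(z)h(z)-J(z)|\le|b(z)|+6N(z,\{|y|>1\})\le C,
\]
where $J(z):=\int_{|y|\le1}(u(z+y)-u(z)-u'(z)y)\,N(z,dy)$ is non-negative by convexity. Dynkin's formula gives
\begin{equation}\label{tanaka}
|G_\sigma(Qh+J)-\E^xv(X_\sigma)|\le C\,\E^x\sigma .
\end{equation}
Since $h$ is arbitrary and $\inf Q>0$, it follows that
\begin{equation}\label{density}
G_\sigma(dz)\le C\big(\E^x(|X_\sigma-x|\wedge3)+\E^x\sigma\big)\,dz .
\end{equation}

Assume \eqref{test1} and take $\sigma=t\wedge\tau_{1/2}$. For every $\eps>0$, the bracket in \eqref{density} is at most $\eps+3\P^x(\tau_\eps\le t)+t$. By \eqref{max}, it tends to $0$ as $t\to0$, uniformly in $x$. Hence $D_{1/2}(t)\to0$, so $\delta=0$ by \eqref{loc1}, and Theorem~\ref{main}(ii) gives \eqref{Ms}.

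For the converse we may assume $1<\gamma<2$. Take $\sigma=t\wedge\tau_r$. We have
\[
|X_\sigma-x|\wedge3\le2r+(|\Delta X_\sigma|\wedge3)\I_{\{|\Delta X_\sigma|>r\}}.
\]
By \eqref{system} and \eqref{density}, $G_\sigma$ has a density bounded by $C(r+r^{1-\gamma}\E^x\sigma)$. Integration over $B[x,r]$ gives $\E^x\sigma\le Cr^2+Cr^{2-\gamma}\E^x\sigma$. For small $r$ we absorb the last term and let $t\to\infty$. Writing $G:=G_{\tau_r}$, we obtain
\[
\E^x\tau_r\le Cr^2,\qquad G(dz)\le Cr\,dz .
\]
Now let $h$ be supported in $B(x,r/4)$. Then $u(z)\ge r/2$ for $|z-x|\ge r$. The event $|X_{\tau_r}-x|>2$ requires a jump of size greater than $1$, so by \eqref{system} it has probability at most $Cr^2$. Thus $\E^xv(X_{\tau_r})\ge\frac r2(1-Cr^2)$.

The expression $|z+y-w|-|z-w|-y\operatorname{sgn}(z-w)$ vanishes for $|y|\le|z-w|$ and never exceeds $2|y|$. Therefore
\[
J(z)\le C\int|z-w|^{1-\gamma}h(w)\,dw\qquad\text{and}\qquad G(J)\le Cr^{3-\gamma}.
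\]
By \eqref{tanaka}, $G(Qh)\ge r/2-Cr^{3-\gamma}\ge r/4$ for a sufficiently small $r$ which is independent of $x$. Hence $4\|Q\|_\infty G(dz)\ge r\,dz$ on $B(x,r/4)$. With the Markov property we get
\[
\frac{r}{4\|Q\|_\infty}\int_{B(x,r/4)}n_f(z)\,dz\le G(n_f)\le\sum_{k\ge0}\P^x(\tau_r>k)D(1)\le(1+Cr^2)D(1).
\]
Under \eqref{M} the right-hand side is finite by Theorem~\ref{main}(i), and \eqref{test1} follows.
\end{proof}

\begin{exa}
Let $q(x,\xi)=\xi^2+|\xi|^{\alpha(x)}$ on $\R$, where $\alpha$ is continuous and $0<\alpha_l:=\inf\alpha\le\sup\alpha<2$. The process exists by \cite[Theorem 1.7.1]{EK}, since the jump part has relative bound zero with respect to $d^2/dx^2$. From \cite[Theorem 4.1]{K} one gets the moments of order $\kappa<\alpha_l$. For the critical weight $f(y)=1\vee|y|^{\alpha_l}$, the function $n_f$ is comparable to $1/(\alpha-\alpha_l)$, which is never bounded. Theorem~\ref{dim1} shows that, for each $t>0$,
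\[
\sup_x\E^x|X_t-x|^{\alpha_l}<\infty\iff\sup_x\int_x^{x+1}\frac{dz}{\alpha(z)-\alpha_l}<\infty .
\]
For $\alpha(x)=1+\frac12(|x|^\eta\wedge1)$, $\eta>0$, this holds exactly if $\eta<1$, although $N(0,\cdot)$ has no first moment at infinity.
\end{exa}

The second test applies in any dimension.

\begin{thm}\label{pert}
Let $(X_t)_{t\ge0}$ be a L\'evy-type process with symbol
\[
q(x,\xi)=\psi(\xi)+\int(1-e^{iy\cdot\xi})\,N_1(x,dy),\qquad\lambda:=\sup_xN_1(x,\R^d)<\infty,
\]
where $\psi$ is the exponent of a L\'evy process $(L_t)_{t\ge0}$. Let $U(dz):=\int_0^\infty e^{-(1+\lambda)t}\,\P(L_t\in dz)\,dt$. If $\vartheta(f)=0$, then \eqref{M} and \eqref{Ms} are both equivalent to $\sup_x\int n_f(x+z)\,U(dz)<\infty$.
\end{thm}

\begin{proof}
Consider the positive finite kernels
\begin{gather*}
Uh(x):=\int h(x+z)\,U(dz),\qquad Vh(x):=\E^x\int_0^\infty e^{-t}h(X_t)\,dt,\\
\Pi h(x):=\int h(x+y)\,N_1(x,dy)+(\lambda-N_1(x,\R^d))h(x).
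\end{gather*}
For $h\in C_c^\infty(\R^d)$, the function $u:=Uh$ is in $C_b^2(\R^d)$ and solves $u-Au=h-\Pi u$, with $A$ in its integro-differential form. The coefficients are bounded, so It\^o's formula gives $u=V(u-Au)$. Hence $V=U+V\Pi U$ on test functions, and therefore as kernels. Consequently,
\[
Un_f\le Vn_f\le(1+\lambda)\sup_xUn_f(x).
\]
By the Markov property, $e^{-1}D(1)\le\sup_xVn_f(x)\le D(1)/(1-e^{-1})$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{exa}
Let $\psi(\xi)=|\xi|^\alpha$ with $0<\alpha\le2$ and $\alpha<d$. Then $U$ has an integrable, radially decreasing density which is comparable to $|z|^{\alpha-d}$ on $B(0,1)$. The test becomes
\[
\sup_x\int_{|z|<1}n_f(x+z)\,|z|^{\alpha-d}\,dz<\infty .
\]
\end{exa}

\section{Fractional moments}\label{s-frac}

We now allow unbounded coefficients and fix the starting point $x$. Let $\alpha,\beta\in(0,2]$, and let $\ell:[0,\infty)\to[1,\infty)$ be continuous and non-decreasing. We consider the conditions
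\begin{align}
|q(y,\xi)|&\le C_0\,\ell(|y-x|)(1+|y-x|)^\beta|\xi|^\beta,&&|\xi|\le1,\ |y-x|\le|\xi|^{-1},\label{G1}\\
|q(y,\xi)|&\le C_0|\xi|^\alpha,&&|\xi|\ge1,\ |y-x|\le|\xi|^{-1}.\label{G2}
\end{align}
Extending results for L\'evy processes \cite{DS,LP}, K\"uhn \cite[Theorem 5.3]{K} estimated fractional moments under \eqref{G2} and a version of \eqref{G1} with right-hand side $C(1+|y|^\gamma)|\xi|^\beta$, $\gamma<\beta$. For SDEs this means sublinear growth. The case $\ell=1$ corresponds to linear growth, under which non-explosion and the Feller property are studied in \cite{Ktime,Ksde}. The next theorem shows that the existence of moments is decided by
\[
\Lambda:=\limsup_{r\to\infty}\frac{\ell(r)}{\log r}\in[0,\infty].
\]

\begin{thm}\label{frac}
There is a constant $\eps_d>0$, depending only on $d$, such that the following holds.
\begin{enumerate}
\item Let $(X_t)_{t\ge0}$ be a L\'evy-type process satisfying \eqref{G1} and \eqref{G2}. Let $0<\kappa<\beta$, and let $t_*\in(0,\infty)$ satisfy $C_0\Lambda t_*<\eps_d(\beta-\kappa)^2$. Then there is $C>0$ such that, for $0<t\le t_*$,
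\[
\E^x\Big(\sup_{s\le t}|X_s-x|^\kappa\Big)\le
\begin{cases}Ct^{(\kappa/\alpha)\wedge1},&\kappa\ne\alpha,\\ Ct\log(e+1/t),&\kappa=\alpha.\end{cases}
\]
\item For every $\ell$ there is a L\'evy-type process which satisfies \eqref{G1} and \eqref{G2} with $C_0=11$ for all $\alpha,\beta$, and for which
\[
\E^x|X_t-x|^\kappa=\infty\qquad\text{whenever }\kappa,t>0\text{ and }(2^\kappa-1)\Lambda t>3 .
\]
\end{enumerate}
Thus \eqref{G1} and \eqref{G2} guarantee moments of order $\kappa\in(0,\beta)$ for small times if, and only if, $\Lambda<\infty$. They guarantee them for all times if, and only if, $\Lambda=0$.
\end{thm}

The proof of (i) uses a Lyapunov function whose order of growth decreases in time. Time-dependent Lyapunov functions are a known tool for diffusions, see e.g.\ \cite{KLR}, and logarithmic corrections to linear growth appear for Brownian SDEs in \cite{FZ}. We build our function from dyadic cut-offs, so that only the symbol enters.

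\begin{proof}
By translation we may assume $x=0$.

(i) Fix a smooth $\chi$ with $\I_{B[0,1]}\le\chi\le\I_{B(0,2)}$. For $k\ge0$ let $u_k:=1-\chi(2^{-k}\cdot)$ and $Au_k:=-A[\chi(2^{-k}\cdot)]$. Dynkin's formula applies to $u_k$.

For $y\in\R^d$ let $j=j(y)$ be the least integer $j\ge0$ with $|y|<2^{j+1}$. If $k<j$, then $u_k$ attains its maximum at $y$, so $Au_k(y)\le0$. If $k\ge j$, then \eqref{doubling} and \eqref{cutoff} give $|Au_k(y)|\le Cq^*(y,2^{-k-1})$, and \eqref{G1} applies. Hence
\begin{equation}\label{dyadic}
Au_k(y)\le C_1\ell(2^{j+1})2^{(j-k)\beta}\I_{\{k\ge j\}},\qquad C_1=C_dC_0,
\end{equation}
where $C_d$ depends only on $d$. Put $\eta:=(\beta-\kappa)/3$ and $\eps_d:=1/(72C_d)$, so that $8C_1\Lambda t_*<\eta^2$. For an integer $m\ge0$ and $0\le s\le t_*$ define
\[
p(s):=\beta-\eta-\frac{\eta s}{t_*}\in[\kappa+\eta,\beta-\eta],\qquad W(s,y):=1+\sum_{k=0}^m2^{kp(s)}u_k(y).
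\]
If $j>m$, then $(\partial_s+A)W(s,y)\le0$. Let $j\le m$. For $j\ge1$ we have $u_{j-1}(y)=1$, and so
\begin{equation}\label{Wlow}
W(s,y)\ge\tfrac14\,2^{jp(s)},\qquad-\partial_sW(s,y)\ge\frac{\eta\log2}{4t_*}(j-1)2^{jp(s)} .
\end{equation}
Both bounds are trivial for $j=0$. Using \eqref{dyadic} and $\sum_{i\ge0}2^{-i\eta}\le2/\eta$, we find
\[
(\partial_s+A)W(s,y)\le2^{jp(s)}\Big(\frac{2C_1}{\eta}\ell(2^{j+1})-\frac{\eta\log2}{4t_*}(j-1)\Big).
\]
Because $8C_1\Lambda t_*<\eta^2$, the bracket tends to $-\infty$ as $j\to\infty$. It is therefore bounded above by some $M\ge0$ which does not depend on $m$. Thus $(\partial_s+A)W\le4MW$ everywhere. As $W$ is a finite sum and $W(0,0)=1$, Dynkin's formula and Gronwall's lemma give
\begin{equation}\label{Wbound}
\E^0W(s,X_s)\le e^{4Ms},\qquad s\le t_* .
\end{equation}
By \eqref{dyadic}, \eqref{Wlow} and $\kappa+\eta\le p(s)\le\beta$, we also have
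\[
Au_m(y)\le4C_1\ell(2^{m+1})2^{-m(\kappa+\eta)}W(s,y)\qquad\text{for all }y\in\R^d,\ s\le t_*.
\]
Apply Dynkin's formula at $t\wedge\tau$, where $\tau:=\tau_{2^{m+1}}$. With \eqref{Wbound} and $\Lambda<\infty$ this yields
\[
\P^0(\tau\le t)\le\E^0u_m(X_{t\wedge\tau})\le Ct(m+1)2^{-m(\kappa+\eta)},\qquad t\le t_*,
\]
with $C$ independent of $m$. On the other hand, \eqref{max}, \eqref{G1} and \eqref{G2} give $\P^0(\tau_r\le t)\le Ctr^{-\alpha}$ for $r\le1$, and hence for $r\le2$. By the layer cake formula,
\[
\E^0\Big(\sup_{s\le t}|X_s|^\kappa\Big)\le\kappa\int_0^2\min\{1,Ctr^{-\alpha}\}\,r^{\kappa-1}\,dr+Ct\sum_{m\ge0}(m+1)2^{-m\eta}.
\]
Splitting the integral at $r=t^{1/\alpha}\wedge2$ proves the estimate.

\medskip
(ii) Let $\lambda(r):=\min\{\ell(r),\,\log(e+r)\log\log(e^e+r)\}$. This function is continuous and non-decreasing, and $\limsup_{r\to\infty}\lambda(r)/\log r=\Lambda$. Let $\mu$ be a symmetric probability measure with $\mu(|z|\ge r)=8r^{-3}$ for $r\ge2$; its second moment is $12$. Consider the pure jump process with generator
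\[
Au(y)=\lambda(|y|)\Big(\frac{u(4y)+u(-2y)}2-u(y)\Big)+(1-|y|)^+\int(u(y+z)-u(y))\,\mu(dz).
\]
No jump decreases the modulus, and at most one jump of the second kind occurs. The $k$-th jump has rate $O(k\log k)$ along each path. The reciprocal rates are thus not summable, and there is no explosion.

We check the Feller property. Let $u$ be continuous with $0\le u\le1$. Conditioning on the first jump and using induction, we see that the contribution to $P_tu(y)=\E^yu(X_t)$ of the paths with exactly $n$ jumps is continuous in $y$. (At $y=0$ we count the void jumps of the first kind.) So $P_tu$ and $P_t(1-u)$ are lower semicontinuous. They add up to $1$, hence they are continuous. Since $|X_t|\ge|X_0|$ and the paths are right-continuous, $(P_t)_{t\ge0}$ is a Feller semigroup.

For $u\in C_c^\infty(\R^d)$, both $u$ and $Au$ are continuous and vanish outside a ball centred at $0$. On this ball the rates are bounded, and the process never re-enters it. Hence $P_tu-u=\int_0^tP_sAu\,ds$. We have therefore constructed a L\'evy-type process with symbol
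\[
q(y,\xi)=\lambda(|y|)(1-\cos(3y\cdot\xi))+(1-|y|)^+\int(1-\cos(z\cdot\xi))\,\mu(dz).
\]
The bound $0\le q(y,\xi)\le\frac92\ell(|y|)|y|^2|\xi|^2+6|\xi|^2$ gives \eqref{G1} with $C_0=11$. For $|y|\le1$ we have $q(y,\xi)\le2\lambda(1)+2\le11$, which gives \eqref{G2}.

Let $0<\eps<t$ and $r\ge2$. With probability $8r^{-3}(1-e^{-\eps})$, the process leaves $0$ before time $\eps$ by a jump of size at least $r$. Afterwards it jumps at rate at least $\lambda(r)$, and each jump at least doubles the modulus. Comparison with a Poisson process yields
\[
\E^0|X_t|^\kappa\ge8(1-e^{-\eps})\,r^{\kappa-3}\exp\big((2^\kappa-1)\lambda(r)(t-\eps)\big).
\]
If $(2^\kappa-1)\Lambda t>3$ and $\eps$ is small, the right-hand side is unbounded in $r$.
\end{proof}

\begin{rem}
(i) Theorem~\ref{frac} also improves the rate in \cite[Theorem 5.3]{K}. The exponent there is $(\kappa/\alpha)\wedge(\kappa/\gamma)$, which is smaller than ours whenever $\gamma>\alpha\vee\kappa$. Our rates, including the logarithm at $\kappa=\alpha$, are those of \cite[Corollary 5.5]{K}. As noted there, they are optimal already for L\'evy processes.

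(ii) For $\ell(r)=\log(e+r)$ and $0<\kappa<2$, the process from Theorem~\ref{frac}(ii) has a finite $\kappa$-th moment for small $t$ and an infinite one for large $t$. So the existence of moments does depend on time at the critical growth rate.
\end{rem}

\begin{exa}
Let $(L_t)_{t\ge0}$ be an isotropic $\alpha$-stable process and $\sigma$ a continuous function. Suppose that the solution of $dX_t=\sigma(X_{t-})\,dL_t$ is a L\'evy-type process with symbol $|\sigma(y)^T\xi|^\alpha$, cf.\ \cite{Ksde}. If
\[
|\sigma(y)|=O\big(|y|(\log|y|)^{1/\alpha}\big)\qquad\text{as }|y|\to\infty,
\]
then $\E^x(\sup_{s\le t}|X_s-x|^\kappa)\le Ct^{\kappa/\alpha}$ for $0<\kappa<\alpha$ and small $t$. With $o$ in place of $O$, the estimate holds on every bounded time interval. In comparison, \cite[Example 5.4]{K} requires $|\sigma(y)|=O(|y|^{1-\eps})$.
\end{exa}

Table~\ref{tab} compares our conditions with those of \cite{K}.

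\begin{table}[ht]\centering\small
\begin{tabular}{llll}
moments & condition in \cite{K} & condition here & Theorem\\\hline
$\vartheta(f)=0$ & $n_f$ bounded & $\delta<\infty$ (necessary and sufficient) & \ref{main}\\
$\vartheta(f)>0$, $\omega_0=1$ & $n_f$ bounded & $\delta<1/\vartheta(f)$ (optimal constant) & \ref{main}\\
order $\kappa<\beta$, small $t$ & growth $|y|^\gamma$, $\gamma<\beta$ & $O(|y|^\beta\log|y|)$ (optimal) & \ref{frac}\\
order $\kappa<\beta$, all $t$ & & $o(|y|^\beta\log|y|)$ (optimal) & \ref{frac}
\end{tabular}
\caption{Conditions for the existence of moments.}\label{tab}
\end{table}

\end{document}
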